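# The Critical Exponent of the Glass Transition in the Hierarchical Random Energy Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The hierarchical random energy model (HREM) of Castellana, Decelle, Franz, Mézard and Parisi is a glass model without mean-field interactions. Every dyadic block of $N$ spins carries independent random energies of variance $N^{1-\sigma}$, where $0<\sigma<1$. On numerical grounds, the free energy was predicted to depart from its frozen value with the critical exponent $(2-\sigma)/(1-\sigma)$. We determine this exponent, in the Hölder sense, for Gaussian disorder and every $\sigma$. It equals $\max\{2,1/(1-\sigma)\}$, which is always smaller than the predicted value. For $\sigma<1/2$, the high-temperature branch is infinitely differentiable up to the transition, and the specific heat jumps, as in mean-field theory. For $\sigma>1/2$, the transition is rounded, and its order diverges as $\sigma\to1$.

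## 1. Introduction

An old explanation of glass formation, going back to Kauzmann [1], is that the configurational entropy of a supercooled liquid runs out at a positive temperature $T_c$. The simplest system in which this happens is Derrida's random energy model (REM) [2]. Its generalized version (GREM) [3] correlates the energies along a tree, and it is also well understood mathematically [4], [5]. In both models the entropy vanishes linearly at $T_c$, so the specific heat jumps. Both, however, are mean-field models.

To find out how much of this picture survives beyond mean field, Castellana, Decelle, Franz, Mézard and Parisi [7] placed the REM on Dyson's hierarchical lattice [6]. In their model, the HREM, two independent systems are merged into a system of $N$ spins. The merger adds a fresh random energy, of variance $N^{1-\sigma}$, to every joint configuration. For $0<\sigma<1$ this coupling is subextensive, like a surface energy.

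A series expansion for Gaussian disorder and a numerical recursion for binomial disorder both pointed to an entropy crisis. The numerical data were fitted in [7] by a free energy singularity of the form

$$(T-T_c)^{\frac{2-\sigma}{1-\sigma}},\tag{1}$$

that is, by the specific heat exponent $\alpha=-\sigma/(1-\sigma)$. Castellana [8] later proved the existence of the thermodynamic limit, self-averaging, and an upper bound on $T_c$. We know of no published proof concerning the critical behavior.

Two questions therefore arise. Does a subextensive coupling really change the order of the transition? If it does, what is the exponent? Our purpose is to answer both for the Gaussian model.

It turns out that the exponent is $2$ for $\sigma\le1/2$ and $1/(1-\sigma)$ for $\sigma\ge1/2$. Thus (1) fails for every $\sigma$, although the departure from mean-field behavior announced in [7] does occur when $\sigma>1/2$.

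The reason can be explained informally. Let $h$ be minus the logarithm of the Gibbs probability of a configuration. When two blocks merge, their values of $h$ add up, and an amount of order $N^{1-\sigma}$ is subtracted. The result must remain non-negative. At $T_c$, the mean of $h$ is itself of order $N^{1-\sigma}$, whereas unconstrained fluctuations would be of order $\sqrt N$.

For $\sigma<1/2$, the constraint is therefore hardly felt. For $\sigma>1/2$, it is felt at every scale, and it confines the fluctuations to the order $N^{1-\sigma}$. A temperature increase $t$ then becomes noticeable in blocks with $N^{1-\sigma}\approx1/t$. It changes the free energy by about one unit per such block, which is $t^{1/(1-\sigma)}$ per spin. The main difficulty is that blocks may freeze from sample to sample, as in the recursion of Derrida and Retaux [9], and so the disorder has to be controlled at all scales.

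The paper is organized as follows. Section 2 fixes the notation. Section 3 defines the model and collects the known results that we use. Section 4 states and derives the main results. The more technical steps are proved in the Appendix.

## 2. Notation Conventions

Fix $\sigma\in(0,1)$, and let
$$a=2^{1-\sigma},\qquad N_k=2^k,\qquad V_k=a^k .$$
A *block* of level $j$ is a dyadic interval of $N_j$ sites. For such a block $B$, we also write $N_B$ and $V_B$. Its two halves are its *children*, and their quantities carry the subscripts $1$ and $2$. Every block is a sub-block of itself. The restriction of a configuration $x$ to $B$ is $x_B$.

The letters $C$ and $c$ denote positive constants that do not depend on $k$ and may change from line to line. The level $k$ is always assumed large. A quantity is *negligible* if it is $O(N_k^{-A})$ for every $A$. We write $[y]_+=\max\{y,0\}$ and $\beta=1/T$. The $L^p$ norm with respect to the disorder is $\|\cdot\|_p$.

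## 3. Background

### 3.1 Three Inequalities

We use the following standard results.

**(I) Log-concave concentration** [10]. Let a probability measure on $\mathbb R^d$ have a log-concave density with respect to the standard Gaussian measure. If $F$ is $\Lambda$-Lipschitz, then $\mathbf Ee^{\lambda(F-\mathbf EF)}\le e^{\lambda^2\Lambda^2/2}$ for all real $\lambda$.

**(II) The convex distance inequality** [11]. Let $Y$ be a random vector with independent coordinates, and let $\mathcal A$ be a closed set. Except with probability $e^{-r^2/4}/\Pr\{Y\in\mathcal A\}$, the following holds: for every set $J$ of coordinates, some point of $\mathcal A$ differs from $Y$ in at most $r\sqrt{|J|}$ coordinates of $J$.

**(III) Interpolation** [12, Chap. 2]. On an interval whose length is bounded below, a smooth function satisfies
$$\|\ell^{(i)}\|_\infty\le C_i\big(\|\ell\|_\infty+\|\ell\|_\infty^{1/2}\|\ell^{(2i)}\|_\infty^{1/2}\big).$$

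### 3.2 The HREM

For every block $A$ and every $z\in\{-1,+1\}^A$, let $g_A(z)$ be an independent standard Gaussian. The negative energy of a configuration $x$ of a block $B$ is
$$X_B(x)=\sum_{A\subseteq B}\sqrt{V_A}\,g_A(x_A).$$
Its variance is at most $CN_B$. Define
$$f_B(T)=T\ln\sum_xe^{X_B(x)/T},\qquad h_B^T(x)=\frac{f_B(T)-X_B(x)}T,\qquad G_B^T(x)=e^{-h_B^T(x)},$$
with $f_B(0)=\max X_B$. Thus $f_B$ is minus the free energy, and $G_B^T$ is the Gibbs measure.

The function $f_B$ is convex and non-decreasing. Its derivative is the entropy $S_B(T)=G_B^T(h_B^T)$, which lies in $[0,N_B\ln2]$, and
$$S_B'(T)=\mathrm{Var}_{G_B^T}(h_B^T)/T.\tag{2}$$
We write $f_k,S_k$ for a block of level $k$, and $\bar S_k=\mathbf ES_k$.

By Jensen's inequality, $0\le\mathbf Ef_k-2\mathbf Ef_{k-1}\le V_k/(2T)$. Hence $f=\lim_k\mathbf Ef_k/N_k$ exists for $T>0$ (cf. [8]). It also exists at $T=0$, since the derivatives are bounded. Let
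$$T_c=\sup\{T:\ f(T)=f(0)\},\qquad \Delta(t)=f(T_c+t)-f(T_c).$$
Since $f(T)\ge T\ln2$ and $f(0)<\infty$, the temperature $T_c$ is finite. The *critical exponent* is
$$\gamma(\sigma)=\sup\{\gamma:\ \Delta(t)=O(t^\gamma)\text{ as }t\downarrow0\}.$$

Consider now the *averaged measure*, under which the disorder is drawn first and then $x\sim G_k^T$. Given $x$, the disorder has a density proportional to $e^{-h(x)}$ with respect to the Gaussian measure. As a function of the disorder, $h(x)$ is convex and $C\beta\sqrt{N_k}$-Lipschitz. By spin-flip symmetry, its conditional law does not depend on $x$. Hence (I) gives
$$\mathbf Ee^{\lambda(h-\bar S_k)}\le e^{C\beta^2\lambda^2N_k}.\tag{3}$$
By (2) and (3), $\bar S_k'\le C\beta^3N_k$. It follows that, on $(0,\infty)$, the entropy density $s=f'=\lim_k\bar S_k/N_k$ exists and is locally Lipschitz.

## 4. The Critical Behavior of the HREM

Our main result is the following.

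**Theorem.** *For every $\sigma\in(0,1)$, we have $T_c>0$ and*
$$\gamma(\sigma)=\max\left\{2,\frac1{1-\sigma}\right\}.$$
*More precisely:*

*(a) If $\sigma<1/2$, then $f$ is infinitely differentiable on $[T_c,\infty)$, and $f''(T_c+)>0$.*

*(b) For every $\sigma$ and all small $t>0$, we have $\Delta(t)\le Ct^2$ and $\Delta(t)\le t^{1/(1-\sigma)}\ln^C(1/t)$.*

*(c) If $\sigma\ge1/2$ and $\gamma>1/(1-\sigma)$, then $\limsup_{t\downarrow0}\Delta(t)/t^\gamma=\infty$.*

The specific heat exponent is therefore $\alpha=\min\{0,(1-2\sigma)/(1-\sigma)\}$. If $1/(1-\sigma)$ is a non-integer larger than $2$, then the high-temperature branch is not smooth at $T_c$.

A comment on the scope of the theorem is needed. For $\sigma\ge1/2$, the upper bound holds for all small $t$, but we prove that its exponent is attained only along a sequence $t\downarrow0$. We do not decide whether the specific heat jumps at $\sigma=1/2$, nor whether the smooth branch in (a) has an essential singularity.

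### 4.1 Merging Two Blocks

Fix a temperature and a block $B$ of positive level. Let
$$P=G_1\otimes G_2,\quad H=h_1+h_2,\quad v=\beta^2V_B,\quad \xi=\sqrt v\,g_B,\quad D=H-\xi+\frac v2,\quad \zeta=\sum_xe^{-D(x)}.$$
Then $h_B=D+\ln\zeta$. Given the disorder of the children, Gaussian tilting yields, for any test function $\varphi$,
$$\mathbf E\sum_xe^{-D(x)}\varphi(D(x))=\mathbf E\varphi(\bar D),\qquad \bar D=H-\frac v2-\sqrt v\,W.\tag{4}$$
On the right, $H$ is evaluated at a sample from $P$, and $W$ is an independent standard Gaussian. In particular, $\mathbf E\zeta=1$. By Jensen's inequality,
$$\ln\zeta\ge P(\xi)-v/2,\tag{5}$$
where $P(\xi)$ is a centered Gaussian of variance at most $v$.

We show in Subsection A.1 of the Appendix that a merger cannot lose much entropy on average:
$$\mathbf E[S_B\mid\text{children}]\ge S_1+S_2-v.\tag{6}$$
Iterating this over all levels above $k$ gives
$$\bar S_k(T)\le N_ks(T)+C\beta^2V_k.\tag{7}$$

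A merger can also be described sample by sample. Let
$$\Phi_B(T)=f_1(T)+f_2(T)+\frac{V_B}{2T}.$$
As in the GREM, $f_B$ follows this convex function down to its minimizer and then freezes. Precisely, there are constants $K$ and $T_0>T_c+1$, and an event $\Omega_k$ of probability at least $1-e^{-k^2}$, with the following property. On $\Omega_k$, every sub-block $B$ of a given level-$k$ block satisfies $\max|X_B|\le K\max\{N_B,k^2\}$ and, if its level is positive,
$$\Big|f_B(T)-\min_{T'\ge T}\Phi_B(T')\Big|\le k^5,\qquad 0<T\le T_0.\tag{8}$$
Moreover, the minimizer of $\Phi_B$ is at most $T_0$ when $N_B>k^4$. All this is proved in Subsection A.2.

The minimum in (8) has the derivative $[S_1(T)+S_2(T)-V_B/(2T^2)]_+$. Fix $0<T'<T''\le T_0$, and write $\lambda_B=f_B(T'')-f_B(T')\ge0$. Then, on $\Omega_k$,
$$-\frac{(T''-T')V_B}{2T'T''}-2k^5\le\lambda_B-\lambda_1-\lambda_2\le2k^5,\tag{9}$$
$$S_B(T')\le\Big[S_1(T'')+S_2(T'')-\frac{V_B}{2T''^2}\Big]_++\frac{2k^5}{T''-T'}.\tag{10}$$

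Finally, the increments $\lambda_B$ have light tails. Let $B$ have level at most $k$, and let $\Lambda\ge k^5$. Suppose that, with probability at least $1/2$, no sub-block of $B$ has an increment larger than $\Lambda$. Then, as shown in Subsection A.3,
$$\Pr\{\lambda_B>k^4\Lambda\}\le2^{-k^2}+e^{-k^2}.\tag{11}$$

### 4.2 Freezing

We need a finite-volume criterion for freezing. We claim that there are $p\ge1$ and $z_*>0$ such that, for all large $k$ and all $T\le T_0$,
$$\|S_k(T)\|_p\le\frac{z_*V_k}{T^2}\quad\Longrightarrow\quad T_c\ge\Big(\frac1T+\frac{Ck^6}{V_k}\Big)^{-1}.\tag{12}$$

Choose $p$ and $z_*$ so that $2^{1/p}+2z_*<a$. Define
$$\beta_k=1/T,\qquad\beta_{l+1}=\beta_l+\frac{(l+1)^6}{V_{l+1}},\qquad z_l=\frac{\|S_l(1/\beta_l)\|_p}{\beta_l^2V_l}.$$
For i.i.d. non-negative $S_1,S_2$ and $b>0$,
$$[S_1+S_2-b]_+\le\max\{S_1,S_2\}+S_1\mathbf 1\{S_2>b\}.$$
By Markov's inequality, the $L^p$ norm of the right side is at most $\|S_1\|_p(2^{1/p}+\|S_1\|_p/b)$.

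Apply (10) at level $l+1$, with $T'=1/\beta_{l+1}$ and $T''=1/\beta_l$. Off $\Omega_{l+1}$, use $S_{l+1}\le N_{l+1}$. This gives
$$z_{l+1}\le\frac{2^{1/p}+2z_l}a\,z_l+\frac3{l+1}.$$
Hence $z_k\le z_*$ implies $z_l\le z_*$ for all $l\ge k$. The entropy density then vanishes at $\lim_l\beta_l\le1/T+Ck^6/V_k$, which proves (12).

Since $S_k\le N_k$, the hypothesis of (12) holds for a fixed large $k$ once $T$ is small. Therefore $T_c>0$. As $s$ is locally Lipschitz and vanishes below $T_c$, we also obtain $s(T_c)=0$ and $\Delta(t)\le Ct^2$.

### 4.3 The Case $\sigma<1/2$

In this subsection, all quantities are functions of $\beta\in[0,\beta_c]$, where $\beta_c=1/T_c$. Let $\phi_k=\mathbf E\ln\sum_xe^{\beta X_k(x)}$, and define
$$\ell_k=-\mathbf E\ln\zeta=2\phi_{k-1}+\frac{\beta^2V_k}2-\phi_k,\qquad \mu_k=2\bar S_{k-1}-\frac{\beta^2V_k}2.$$
Since $\bar S_k=\phi_k-\beta\phi_k'$, we have
$$\bar S_k=\mu_k-\ell_k+\beta\ell_k'.\tag{13}$$

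Fix $\omega\in(1/2,1-\sigma)$. The function $\mu_k$ is decreasing, and $\mu_k\ge N_k(\ln2-C\beta)$. Let $b_k$ be the largest $\beta\le\beta_c$ with $\mu_k(\beta)\ge N_k^\omega$. Then $b_k\ge c>0$.

Let $\beta\le b_k$. After averaging over the children, $\bar D$ has mean $\mu_k$, and (3) gives
$$\Pr\{\bar D<\mu_k/2\}\le\exp(-cN_k^{2\omega-1}).$$
Split the sum $\zeta$ according to whether $D\ge\mu_k/2$. Given the children, its terms are independent. By (4), the first part has conditional variance at most $e^{-\mu_k/2}$. Consequently,
$$\mathbf E|\zeta-1|\le e^{-\mu_k/4}+2\Pr\{\bar D<\mu_k/2\}.$$
For $\zeta\ge1/2$ we have $-\ln\zeta\le2|\zeta-1|$. On $\{\zeta<1/2\}$ we use (5) and the Cauchy–Schwarz inequality. Together these give $0\le\ell_k\le\exp(-cN_k^{2\omega-1})$.

The derivatives of $\phi_k$ are expected cumulants of $X_k$, so $|\ell_k^{(i)}|\le C_iN_k^i$. By (III), every derivative of $\ell_k$ is negligible, uniformly on $[0,b_k]$.

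Suppose that $b_k<\beta_c$ for some large $k$. Then $\mu_k(b_k)=N_k^\omega$, and (13) gives $\bar S_k(b_k)\le N_k^\omega+1$. Since $\omega<1-\sigma$, we get $\mu_{k+1}(b_k)<0$, and so $b_{k+1}<b_k$. Repeating the argument gives
$$\bar S_l(b_k)\le\bar S_l(b_l)\le N_l^\omega+1\qquad\text{for all }l\ge k.$$
The entropy density would then vanish at $b_k<\beta_c$, which is impossible.

Thus $b_k=\beta_c$ for all large $k$. The series
$$\beta f(1/\beta)=\frac{\phi_k}{N_k}+\sum_{j>k}\frac{\beta^2V_j/2-\ell_j}{N_j}$$
therefore converges uniformly on $[0,\beta_c]$, together with all its derivatives. For large $k$, its second derivative is at least $\sum_{j>k}(V_j-\ell_j'')/N_j>0$. This proves part (a).

### 4.4 The Case $\sigma\ge1/2$

#### 4.4.1 The Upper Bound

The argument of this part is valid for every $\sigma$. Let $L=C_1V_k$, where $C_1$ is a large constant, and consider a block of level $k$ at temperature $T_c$.

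Reveal the disorder level by level. By (6), the largest entropy among the level-$j$ sub-blocks, plus $\sum_{i\le j}V_i/T_c^2$, is a non-negative submartingale in $j$. By (7), its final mean is at most $CV_k$. Doob's inequality shows that, with probability at least $3/4$, all sub-blocks have $S_B(T_c)\le L$.

A bound on the entropies of all sub-blocks also controls their fluctuations. We prove in Subsection A.4 that, for each fixed $T\in[T_c,T_c+1]$, except with negligible probability,
$$\max_BS_B(T)\le2L\quad\Longrightarrow\quad\max_B\mathrm{Var}_{G_B^T}(h_B^T)\le21kL^2.\tag{14}$$

Apply (14) on a grid of temperatures with spacing $N_k^{-4}$. On $\Omega_k$ we have $|S_B''|\le CN_k^3$. Hence, by (2), $S_B'\le CkL^2$ for as long as all the entropies are at most $2L$. With probability at least $1/2$, they therefore remain at most $2L$ up to $T_c+t_k$, where $t_k=c/(kV_k)$.

On this event, all increments over $[T_c,T_c+t_k]$ are at most $1$. By (11) with $\Lambda=k^5$, we get $\mathbf E\lambda_k\le2k^9$. For $l>k$, eq. (9) gives $\mathbf E\lambda_l\le2\mathbf E\lambda_{l-1}+3l^5$. It follows that
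$$\Delta(t_k)\le Ck^9/N_k.$$
Since $\Delta$ is monotone and $N_k=V_k^{1/(1-\sigma)}$, part (b) is proved.

#### 4.4.2 Sharpness

Suppose, contrary to part (c), that $\Delta(t)=O(t^\gamma)$ for some $\gamma>1/(1-\sigma)$. This forces the thermal fluctuations of the energy to be much smaller than $V_k$. We will show that it also leaves a large tree of unfrozen blocks, and that such a tree produces fluctuations of nearly the order $V_k$.

**Scales.** Choose $\delta\in(0,(1-\sigma)/2)$ with $\gamma(1-\sigma-\delta)>1+\delta$, and put $\tau_j=N_j^\delta/V_j$. This sequence is decreasing, and for large $j$,
$$\tau_j\le N_j^{-\delta},\qquad N_j^{1+\delta}\Delta(2\tau_j)\le1.\tag{15}$$
Let $\kappa=4+20/\delta$, and fix $\epsilon>0$ with $\epsilon\kappa<\delta/2$.

We work inside one block of level $k$, called the *root*. Write
$$N=N_k,\qquad m=\lfloor\epsilon k\rfloor,\qquad n=2^m.$$
The *checkpoints* are the levels $k,k-m,k-2m,\ldots,j_0$, where $j_0$ is the last of these levels that satisfies $N_{j_0}^\delta\ge n^{20}$. Then $N_{j_0}\le n^{1+20/\delta}$, and for $j\ge j_0$,
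$$V_j\ge n^{20},\qquad\tau_j\le n^{-20},\qquad1/\tau_j\le V_jn^{-20}.\tag{16}$$
Note that $n$ eventually exceeds every power of $k$.

**Small fluctuations.** By convexity, $s(T_c+\tau_k)\le\Delta(2\tau_k)/\tau_k$. Thus (7) and (15) give $\bar S_k(T_c+\tau_k)\le CV_k$. By (2) and the mean value theorem, some $T\in[T_c+\tau_k/8,T_c+\tau_k/4]$ satisfies
$$\mathbf E\,\mathrm{Var}_{G_k^T}(X_k)\le CV_k^2N^{-\delta}.\tag{17}$$
We fix this $T$.

**Open blocks.** Draw the disorder, and then draw $x,x'$ independently from $G_k^T$. For every block $B$ of level at least $j_0$, define
$$d_B=f_B(T)-X_B(x_B)\ge0,\qquad\eta_B=\frac{V_B}{n^3},\qquad O_B=d_B+\frac{\eta_B}{k^2}W_B,$$
where the $W_B$ are new independent standard Gaussians. Except with negligible probability,
$$|O_B-d_B|\le\eta_B/2\quad\text{for all }B.\tag{18}$$

Call $B$ *open* if $O_A\ge\eta_A$ for every block $A\supseteq B$. Call the vector $O=(O_B)$ *rich* if the root is open and every open block at a checkpoint above $j_0$ contains at least $a^{2m}/k^{15}$ open blocks of the next checkpoint. We prove in Subsections A.5 and A.6 that
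$$\Pr\{O\text{ is rich}\}\ge k^{-C}.\tag{19}$$
We also prove, in Subsection A.7, that except with negligible probability, every open block $I$ of level $j_0$ satisfies
$$x'_I\ne x_I,\qquad G_A^T\{y:\ y_I=x_I\}\le N^{-22}\quad\text{for all }A\supseteq I.\tag{20}$$

**A flow.** When $O$ is rich, place a unit mass at the root. At each checkpoint, divide the mass of a block equally among its open sub-blocks at the next checkpoint, until level $j_0$ is reached. Let $\pi_A$ be the total mass that ends up in $A$. When $O$ is not rich, put $\pi=0$. This is a flow on a tree, as in [13], and we estimate its energy.

At a checkpoint $j$,
$$\pi_A\le(V_j/V_k)^2k^{15(k-j)/m}\le n(V_j/V_k)^2.$$
Since $a^{2m}\le n$, at any level $l\ge j_0$ we have $\pi_A\le n^2(V_l/V_k)^2$. The masses at one level sum to at most $1$. Therefore,
$$\sum_{I\text{ of level }j_0}\frac{\pi_I^2}{V_{j_0}}+\sum_A\frac{k^4\pi_A^2}{\eta_A^2}\le\frac{n^2V_{j_0}+n^9}{V_k^2}\le\mathcal E,\qquad\mathcal E:=\frac{n^\kappa}{V_k^2}.\tag{21}$$

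**Shifting the disorder.** We now use a two-sided shift, in the manner of Pfister [14]. Let $q(g,x,x',O)$ be the joint density of all the variables. It is the product of the Gaussian density of $g$, the weights $G_k^T(x)G_k^T(x')$, and the Gaussian densities of the differences $O_B-d_B$.

Let $\psi$ be the vector whose coordinate at $g_I(x_I)$ is $\pi_I/\sqrt{V_{j_0}}$, for each $I$ of level $j_0$, and whose other coordinates vanish. Since $\psi$ depends only on $(x,O)$, the functions $q_\pm=q(g\pm\psi,x,x',O)$ are probability densities, and $\int\sqrt{qq_+}=\int\sqrt{qq_-}$.

Consider a point at which (18) and (20) hold. The shift by $\pm\psi$ changes $X_A(x_A)$ by $\pm\pi_A$ and leaves $X_k(x')$ unchanged. By (20), it changes each $f_A(T)$ by at most $N^{-20}$. The terms that are linear in the shift cancel between the two signs, so (21) gives
$$\ln q_++\ln q_--2\ln q\ge-\mathcal E-N^{-10}.$$
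Hence $\sqrt{qq_+}+\sqrt{qq_-}\ge2q\,e^{-(\mathcal E+N^{-10})/4}$, outside a set of negligible probability. Since $\mathcal E\ge1/N$, we conclude that
$$\int\big(\sqrt{q_-}-\sqrt q\big)^2\le\mathcal E.$$

Finally, let $U=X_k(x)-X_k(x')$. The difference $U(g+\psi)-U(g)$ lies in $[0,1]$, and it equals $1$ when $O$ is rich and (20) holds. By (19) and the Cauchy–Schwarz inequality,
$$k^{-C}\le\Big(\int U(q_--q)\Big)^2\le C\mathcal E\,(\mathbf EU^2+1).$$
But $\mathbf EU^2$ is twice the left side of (17). The right side above is therefore at most $Cn^\kappa N^{-\delta}\le CN^{-\delta/2}$. This is a contradiction for large $k$, and part (c) follows.

## Appendix

### A.1 Proof of Eq. (6)

Condition on the children, and let $Z=\sum_xP(x)e^{\xi(x)}$. Then
$$S_B=G_B(H)-G_B(\xi)+\ln Z.$$
Jensen's inequality gives $\mathbf E\ln Z\ge0$. Gaussian integration by parts gives
$$\mathbf EG_B(\xi)=v\Big(1-\mathbf E\sum_xG_B(x)^2\Big)\le v.$$

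It remains to treat $\mathbf EG_B(H)=P(rH)$, where $r(x)=\mathbf E[e^{\xi(x)}/Z]$ and $P(r)=1$. Suppose that $P(x)\ge P(y)$. Write $E_1=e^{\xi(x)}$ and $E_2=e^{\xi(y)}$, and let $Z_0$ be the sum of the other terms of $Z$. Exchanging $E_1$ and $E_2$, we find that $2[r(x)-r(y)]$ is the expectation of
$$(E_1-E_2)\left[\frac1{P(x)E_1+P(y)E_2+Z_0}-\frac1{P(x)E_2+P(y)E_1+Z_0}\right]\le0.$$
Thus $r$ is a non-decreasing function of $H$, and so $P(rH)\ge P(H)=S_1+S_2$.

### A.2 Proof of Eq. (8)

For large $K$, a union bound shows that $\max|X_B|\le K\max\{N_B,k^2\}$ fails with probability at most $e^{-3k^2}$. Assume that this bound holds for all sub-blocks, and put $T_0=3K+3$. Since $f(0)\le K$, we have $T_0>T_c+1$.

If $N_B\le k^4$, both terms in (8) are $O(k^4)$, and there is nothing to prove. For a larger block, write $N=N_B$ and $V=V_B$.

**The geometry.** For any block, list the values of $X_B$ as $X^{(1)}\ge X^{(2)}\ge\cdots$, and let $\nu_B(y)=\#\{x:X_B(x)\ge y\}$. Define
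$$\mathcal K_B=\{(w,y)\in\mathbb R^2:\ \nu_B(y)\ge e^w\}.$$
This is the set of points that lie coordinatewise below one of the *corners* $(\ln r,X^{(r)})$. Let $\tilde f_B(T)=\max_{\mathcal K_B}(y+Tw)$. Bounding the harmonic sum gives
$$\tilde f_B\le f_B\le\tilde f_B+T\ln(1+N_B).\tag{A.1}$$

Let $\Pi$ be the set of points below the curve $\{(-z^2/(2V),z):z\ge0\}$, and put
$$\mathcal L=\mathcal K_1+\mathcal K_2+\Pi,\qquad\hat{\mathcal L}=\operatorname{conv}\mathcal K_1+\operatorname{conv}\mathcal K_2+\Pi,\qquad\tilde\Phi=\tilde f_1+\tilde f_2+\frac V{2T}.$$
The closed convex set $\hat{\mathcal L}$ consists of the points with $y+Tw\le\tilde\Phi(T)$ for all $T>0$. It contains $(N\ln2,-KN)$.

Both $\tilde\Phi(T)$ and $\Phi_B(T)$ are at least $TN\ln2-KN$, and both are at most $(K+2)N$ at $T=1$. Their minimizers are therefore at most $T_0$.

**Two counting estimates.** We use the usual dichotomy for the number of states at a given energy: Markov's inequality bounds it from above, and it concentrates when its mean is large. See [2], [3], and [15, Appendix] for a two-level version. Given the children, $\nu_B(y)$ is a sum of independent indicators. We apply both estimates at all integers $y$ with $|y|\le(K+3)N$.

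By Chernoff's bound and (A.1), $\mathbf E\nu_B(y)\le(1+N)^2\inf_Te^{(\tilde\Phi(T)-y)/T}$. Markov's inequality, with the factor $e^{3k^2}$, then gives
$$\mathcal K_B\subseteq\hat{\mathcal L}+(4k^2,1).\tag{A.2}$$

Next, let $(w,y)$ be the sum of two corners and a point $(-z^2/(2V),z)$, and suppose that $w\ge2k$. Then $z^2\le2VN$. The Gaussian tail estimate gives
$$\mathbf E\nu_B(\lfloor y\rfloor)\ge ce^w/\sqrt N\ge2e^{w-k}\ge e^k.$$
Except with probability $\exp(-e^k/8)$, the count is at least half its mean. Hence
$$(w,y)\in\mathcal L,\ w\ge2k\quad\Longrightarrow\quad(w-k,y-1)\in\mathcal K_B.\tag{A.3}$$

Let $\Omega_k$ be the event that the energy bounds, (A.2) and (A.3) hold for all the relevant sub-blocks. A union bound gives $\Pr\{\Omega_k^c\}\le e^{-k^2}$.

**Approximate convexity.** Say that $B$ has *defect* $(e_1,e_2)$ if $\operatorname{conv}\mathcal K_B-(e_1,e_2)\subseteq\mathcal K_B$. A block with $N_B\le k^4$ has defect $(0,2Kk^4)$.

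Suppose that both children of a larger block have defect $(e_1,e_2)$, with $e_1\le5k^3$. The key point is that their defects do not add. As in the Shapley–Folkman lemma [16],
$$\operatorname{conv}\mathcal K_1+\operatorname{conv}\mathcal K_2=(\mathcal K_1+\operatorname{conv}\mathcal K_2)\cup(\operatorname{conv}\mathcal K_1+\mathcal K_2).$$
Indeed, a maximal point of the left side is a sum of two points on parallel faces. These points can be slid in opposite directions until one of them becomes a corner. It follows that $\hat{\mathcal L}-(e_1,e_2)\subseteq\mathcal L$.

Take $(w,y)\in\hat{\mathcal L}$ with $w\ge-4k^2$. Then $y\le(K+3)N$. If $w<e_1+2k$, move the point toward $(N\ln2,-KN)$ until its first coordinate equals $e_1+2k$. This lowers $y$ by at most $Ck^3$. Now subtract $(e_1,e_2)$ and apply (A.3). In all cases, we obtain
$$(w-e_1-k,\ y-e_2-Ck^3)\in\mathcal K_B.\tag{A.4}$$

By (A.2) and the convexity of $\hat{\mathcal L}$, the block $B$ has defect $(e_1+5k^2,e_2+Ck^3)$. By induction, all sub-blocks have defect $(5k^3,Ck^4)$.

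**Conclusion.** Corners have $w\ge0$. Thus (A.2) gives $\tilde f_B(T)\le\tilde\Phi(T')+1+4k^2T'$ for all $T'\ge T$. In the other direction, (A.4) and Lagrange duality give, for $T\le T_0$,
$$\tilde f_B(T)\ge\max\{y+Tw:(w,y)\in\hat{\mathcal L},\ w\ge0\}-Ck^4=\min_{T'\ge T}\tilde\Phi(T')-Ck^4.$$
All the minimizers involved are at most $T_0$, so (8) follows from (A.1).

### A.3 Proof of Eq. (11)

Call a sub-block of $B$ *heavy* if its increment exceeds $\Lambda$. Blocks of level $0$ are never heavy. Let $p_r$ be the probability that there are $r$ disjoint heavy blocks. We use a disjoint-occurrence argument, as in [17].

Let $z$ be the smallest right endpoint of a heavy block. The event $\{z=z_0\}$ depends only on blocks that end at or before $z_0$. If there are $r$ disjoint heavy blocks, then $r-1$ of them lie to the right of $z$. By independence, $p_r\le p_1p_{r-1}$, and so $p_r\le2^{-r}$.

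Except with probability $2^{-k^2}$, there are thus at most $k^2$ minimal heavy blocks. At most $(k+1)k^2$ blocks then contain a heavy block. On $\Omega_k$, apply the upper bound in (9) at each of them. This gives
$$\lambda_B\le(k+1)k^2(2\Lambda+2k^5)\le k^4\Lambda.$$

### A.4 Proof of Eq. (14)

Say that a non-negative random variable $h$ has property $(R,\varepsilon)$ if
$$\mathbf E[h-y]_+\le R\Pr\{h>y\}+\varepsilon\qquad\text{for all }y\ge0.$$
This is a bound on the mean residual life. Its behavior under addition, used next, is classical in reliability theory [18].

Work on $\Omega_k$, and assume that all entropies are at most $2L$. At level $0$ we have $h\le L$, so property $(L,0)$ holds. Suppose that $h_1$ and $h_2$ have property $(R,\varepsilon)$ under their Gibbs measures, with $R\le5kL$. Under $P$,
$$\begin{aligned}\mathbf E[H-y]_+&=\mathbf E[h_1-y]_++S_2\Pr\{h_1>y\}+\mathbf E\big([h_2-(y-h_1)]_+;\,h_1\le y\big)\\&\le(R+2L)\Pr\{H>y\}+2\varepsilon.\end{aligned}$$

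Write $\bar D=H+\Gamma$ in (4), and note that $\mathbf Ee^\Gamma=1$. Condition on $\Gamma$, and treat the event $\{\Gamma>y\}$ separately. For $y\ge L$, this gives
$$\mathbf E[\bar D-y]_+\le(R+2L)\Pr\{\bar D>y\}+2\varepsilon+(4L+1)e^{-L}.\tag{A.5}$$

Now let $F(y)=\sum_xe^{-D(x)}\mathbf 1\{D(x)>y\}$ and $\chi=e^{-L/4}$. Given the children, and for $y\ge L$, the variable $F(y)$ has mean $\Pr\{\bar D>y\}$ and variance at most $e^{-L}$. Divide $[L,\infty)$ into at most $1+1/\chi$ intervals, each of $\bar D$-probability at most $\chi$. Chebyshev's inequality at their endpoints, together with monotonicity, gives
$$\sup_{y\ge L}\big|F(y)-\Pr\{\bar D>y\}\big|\le2\chi,$$
except with probability $2\chi$. By (5) and Markov's inequality, we may also assume that
$$-v/2-k\sqrt v\le\ln\zeta\le L.$$

On these events, $D\le CN_k$. Integrating $F$ and using (A.5), we get, for $y\ge L$,
$$\sum_xe^{-D(x)}[D(x)-y]_+\le(R+2L)F(y)+2\varepsilon+N_k^2\chi.$$
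Divide by $\zeta$, and recall that $h_B=D+\ln\zeta$. We obtain the required inequality for $h_B$ at all thresholds $y\ge2L$. For smaller thresholds, use
$$[h-y]_+\le2L\,\mathbf 1\{h>y\}+[h-2L]_+.$$
Thus $h_B$ has property
$$\Big(R+4L,\ \ e^{v/2+k\sqrt v}(2\varepsilon+N_k^2\chi)\Big).$$

The exponents $v/2+k\sqrt v$ sum over the levels to at most $CV_k$, where $C$ does not depend on $C_1$. For large $C_1$, every sub-block therefore has property $(5kL,e^{-V_k})$. Integrating over $0\le y\le\max h_B\le CN_k$ yields $G_B(h_B^2)\le10kLS_B+1$, which proves (14).

### A.5 The Energies of Open Blocks

From here on, we use the setting of Subsection 4.4.2 and work on $\Omega_k$. Define
$$u_l=\frac{V_l}{2T_c},\qquad c_l=\sum_{i>l}2^{l-i}u_i.$$
Then $c_l$ is a constant multiple of $V_l$, and $c_l=2c_{l-1}-u_l$. For a checkpoint $j$ and any block $B$, let
$$Y_B=\frac{T_c}{\tau_j}\big[f_B(T_c+2\tau_j)-f_B(T_c+\tau_j)\big],\qquad M=k^5V_j.$$
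We suppress the dependence on $j$.

**Bounds on $Y$.** By (9), a block of level $l$ satisfies
$$Y_B\ge Y_1+Y_2-u_l-Ck^5/\tau_j.\tag{A.6}$$
Take expectations and iterate to infinite volume, replacing $k$ by the level once that level exceeds $k$. The limit of $\mathbf EY_B/N_B$ is at most $T_c\Delta(2\tau_j)/\tau_j$. By (15) and (16),
$$\mathbf EY_B\le c_l+V_jn^{-18}\qquad\text{for }j\le l\le j+m.\tag{A.7}$$

For a block $I$ of level $j$, eq. (A.6) shows that $Y_I\ge Y_A-CV_j$ for every $A\subseteq I$. By (A.7) and Markov's inequality, all these $Y_A$ are at most $CV_j$ with probability at least $1/2$. Hence (11) gives, except with negligible probability,
$$Y_I\le M\qquad\text{for all }I\text{ of level }j.\tag{A.8}$$

**Effective temperatures.** Let $\Theta$ be the grid of points $T+i/N$ in $[T,T_0]$. For a block $B$ of level at least $j_0$, let $T_B$ minimize $\Phi_B$ over $\Theta$. For $\theta\in\Theta$, put $\theta'=\max\{\theta,T_B\}$. By (8), $|f_B(\theta)-\Phi_B(\theta')|\le2k^5$. Since $f_B(\theta)\ge X_B$, we obtain the pointwise bound
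$$G_B^\theta\le e^{Ck^5}\rho_B^{\theta'},\qquad\rho_B^{\theta'}:=e^{(X_B-\Phi_B(\theta'))/\theta'}=G_1^{\theta'}G_2^{\theta'}\exp\Big(\frac{\sqrt{V_B}\,g_B}{\theta'}-\frac{V_B}{2\theta'^2}\Big).\tag{A.9}$$

Let $\theta_B$ be the maximum of $T$ and of the $T_A$ over all $A\supsetneq B$, and let $\theta_B'=\max\{\theta_B,T_B\}$. We claim that, except with negligible probability, all blocks of level at least $j_0$ satisfy
$$G_B^{\theta}(x_B)\le e^{k^7}G_B^{\theta_B}(x_B)\quad\text{for all }\theta\in\Theta,\tag{A.10}$$
$$g_B(x_B)\ge\sqrt{V_B}/\theta_B'-k^7.\tag{A.11}$$

To see this, apply (A.9) successively along the path from the root to $B$. Then sum over all possible sequences of temperatures along this path, of which there are at most $e^{Ck^2}$.

For a fixed sequence, the exponential factors in (A.9) have mean one and are independent of the remaining factors. The Gibbs weights of the siblings sum to one. The set where (A.10) fails has $G_B^{\theta_B}$-measure at most $|\Theta|e^{-k^7}$. For (A.11), apply (A.9) at $B$ as well. Its exponential factor turns $g_B$ into a Gaussian of mean $\sqrt{V_B}/\theta_B'$ and variance one. In both cases the failure probability is at most $e^{Ck^6-k^7}$, which proves the claim.

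Inequality (A.10) can be rewritten as
$$(\theta-\theta_B)\,h_B^{\theta_B}(x_B)\le f_B(\theta)-f_B(\theta_B)+\theta k^7.\tag{A.12}$$
We also have $d_B\le\theta_Bh_B^{\theta_B}(x_B)$ and $f_B(\theta_B')-f_B(\theta_B)\le4k^5$. Taking $\theta=\theta_B'$ in (A.12) therefore gives $(\theta_B'-\theta_B)d_B\le Ck^7$.

If $B$ is open, then (18) gives $d_A\ge\eta_A/2$ for all $A\supseteq B$. Summing along the path, we find that
$$\theta_B'-T_c\le\tau_k/4+n^4/V_B.\tag{A.13}$$

**Two consequences.** First, let $B$ be open, of level $l>j_0$. By (8) and (A.11),
$$d_B\le d_1+d_2+\frac{V_l}{2T}+k^5-\frac{V_l}{\theta_B'}+k^7\sqrt{V_l}.$$
By (A.13) and (16), this implies
$$d_B\le d_1+d_2-u_l+\eta_B.\tag{A.14}$$

Second, let $I$ be open, at a checkpoint $j$. Then $\theta_I\le T_c+\tau_j/2$. Apply (A.12) with a grid point $\theta\in[T_c+3\tau_j/4,T_c+\tau_j]$. By the convexity of $f_I$, we get $h_I^{\theta_I}(x_I)\le Y_I/T_c+Ck^7/\tau_j$. Using (A.8) and (16), we conclude that
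$$d_I\le Y_I+\eta_I.\tag{A.15}$$

### A.6 Proof of Eq. (19)

**The value of a subtree.** Fix a checkpoint $j<k$ and a block $B$ of level $l\in[j,j+m]$. Consider subtrees $\mathcal T$ of the dyadic tree that are rooted at $B$ and contain only blocks of level at least $j$. Let $|\mathcal T|$ be the number of level-$j$ blocks in $\mathcal T$, and define
$$\operatorname{val}(\mathcal T)=\sum_{I\in\mathcal T,\ \text{level }j}\min\{Y_I,M\}\ -\sum_{A\in\mathcal T,\ \text{level}>j}u_A.$$
Here $u_A$ stands for $u_i$, where $i$ is the level of $A$.

By (A.6) and $Y\ge0$, we have $\max_{\mathcal T}\operatorname{val}(\mathcal T)\le Y_B+V_jn^{-18}$. By (A.7) and Markov's inequality, the event
$$\max_{\mathcal T}\operatorname{val}(\mathcal T)\le c_l+3V_jn^{-18}$$
has probability at least $n^{-21}$. This event depends only on the independent variables $\min\{Y_I,M\}\in[0,M]$. Apply (II) with $r=3k$. Except with negligible probability, all such $j$, $B$ and $\mathcal T$ satisfy
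$$\operatorname{val}(\mathcal T)\le c_l+3V_jn^{-18}+3kM\sqrt{|\mathcal T|}.\tag{A.16}$$

**Open blocks branch.** Let $B$ be open, of level $l=j+m$, and let $\mathcal T$ consist of its open sub-blocks of level at least $j$. By (18), a non-open child $A$ of an open block has $d_A\le2\eta_A$. Summing (A.14) and (A.15) over $\mathcal T$ gives
$$0\le d_B\le\operatorname{val}(\mathcal T)+CV_j/n^2.\tag{A.17}$$

Let $z_i$ be the number of non-open children of open blocks at depth $i$ below $B$. Fix a depth $r\le m$, and apply (A.16) to the subtrees of $\mathcal T$ rooted at that depth. There are at most $2^r$ of them. By the Cauchy–Schwarz inequality and the identity $c_i=2c_{i-1}-u_i$,
$$\operatorname{val}(\mathcal T)\le c_l-\sum_{i\le r}z_ic_{l-i}+3V_jn^{-17}+3kM\sqrt{2^r|\mathcal T|}.$$
Combine this with (A.17), and divide by $c_l$. We obtain
$$\sum_{i\le r}z_ia^{-i}\le1+\frac1n+Ck^6a^{-m}\sqrt{2^r|\mathcal T|}.$$

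Multiply by $(1-a/2)(a/2)^r$ and sum over all $r\ge1$, using the inequality for depth $m$ whenever $r>m$. The left side becomes $\sum_{i\le m}z_i2^{-i}=1-|\mathcal T|/n$. Since $a\le\sqrt2$, we get
$$1-\frac{|\mathcal T|}n\le\frac a2+\frac1n+Ck^7a^{-m}\sqrt{|\mathcal T|}.$$
As $a/2<3/4$, either $|\mathcal T|\ge n/10$ or $|\mathcal T|\ge ca^{2m}/k^{14}$. In both cases, $|\mathcal T|\ge a^{2m}/k^{15}$. Thus, outside an event of negligible probability, $O$ is rich whenever the root is open.

**The root is often open.** Since $T-T_c\ge N^\delta/(8V_k)$, the conclusion of (12) is false. Hence $\|S_k(T)\|_p\ge c_*V_k$ for a constant $c_*>0$.

By convexity and (A.8) with $j=k$, we have $S_k(T)\le Ck^5V_k$, except with negligible probability. It follows that
$$\Pr\{S_k(T)\ge c_*V_k/2\}\ge k^{-6p}.$$
By (17) and Chebyshev's inequality, $|h_k^T(x)-S_k(T)|$ exceeds $c_*V_k/4$ with probability at most $CN^{-\delta}$. With probability at least $k^{-C}$, the root therefore has $d\ge c_*T_cV_k/4$, and by (18) it is open. This proves (19).

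### A.7 Proof of Eq. (20)

Fix a block $I$ of level $j_0$. For $A\supseteq I$, let $\mathcal U_A$ be the set of configurations $y$ of $A$ such that
$$f_{A'}(T)-X_{A'}(y_{A'})\ge n^{17}/2\qquad\text{whenever }I\subseteq A'\subseteq A.$$
If $I$ is open and (18) holds, then $x$ belongs to this set for the root. Define
$$Q_A=\sum_{\theta\in\Theta}\sum_z\Big(G_A^\theta\{y\in\mathcal U_A:\ y_I=z\}\Big)^2.$$
On $\mathcal U_A$, we have $G_A^\theta\le e^{-n^{16}}$ for all $\theta\in\Theta$. By (8), the same bound holds for $\rho_A^\theta$. In particular, $Q_I\le|\Theta|e^{-n^{16}}$.

For $A\supsetneq I$, let $A'$ be the child of $A$ that contains $I$. By (A.9), $Q_A\le e^{Ck^5}\tilde Q_A$, where
$$\tilde Q_A=\sum_{\theta\in\Theta}\sum_z\Big(\sum_{y:\,y_I=z}\rho_A^\theta(y)\,\mathbf 1\{y_{A'}\in\mathcal U_{A'},\ \rho_A^\theta(y)\le e^{-n^{16}}\}\Big)^2.$$
Given the children, distinct configurations contribute independent terms to the inner sum. The off-diagonal products have total mean at most $Q_{A'}$, and the diagonal ones have total mean at most $|\Theta|e^{-n^{16}}$.

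By Markov's inequality, except with negligible probability,
$$Q_A\le e^{Ck^5}\big(Q_{A'}+e^{-n^{16}}\big)$$
along the entire path. At the root, this gives $Q\le e^{-2n}$. Thus, for every $z$, the Gibbs probability that $x\in\mathcal U$ and $x_I=z$ is at most $e^{-n}$.

Given the disorder and $x'$, at most $1+(k+1)N^{22}$ values of $x_I$ violate (20). A union bound over these values, and then over $I$, completes the proof.
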